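\documentclass[11pt,a4paper]{llncs}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\Order}{\mathrm{O}}
\newcommand{\Exp}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\pright}{p_{\mathrm{right}}}
\newcommand{\pwrong}{p_{\mathrm{wrong}}}

\title{A Short Proof of the Optimal Lower Bounds for Matching and Vertex Cover in Dynamic Graph Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Dark and Konrad [CCC 2020] that a one-pass $\alpha$-approximation algorithm for \textsf{Maximum Matching} in insertion-deletion streams needs $\Omega(n^2/\alpha^3)$ bits of space, and of their $\Omega(n^2/\alpha^2)$ bound for \textsf{Minimum Vertex Cover}. As in their work, the bounds hold for one-way two-party communication, for simple bipartite graphs and streams of length $\Order(n^2)$, and for algorithms that may output anything when they err.

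The original proof reduces from \textsf{Augmented Index}, takes a majority vote over $\Theta(\alpha)$ runs of the matching algorithm, and analyses the vote with several Chernoff bounds. We keep its hard instances but run the algorithm once. We use no earlier lower bound, no concentration inequality and no entropy. The only tools are linearity of expectation and concavity of the logarithm.
\end{abstract}

\section{Introduction}
A graph streaming algorithm reads the edges of an $n$-vertex graph in a single pass and tries to solve a problem on the graph with little memory. In {\em insertion-only} streams, the greedy algorithm gives a $2$-approximation to \textsf{Maximum Matching} with $\Order(n \log n)$ bits. In {\em insertion-deletion} streams, whose study goes back to Ahn et al.~\cite{agm12}, edges may also be removed, and matching becomes much harder.

Konrad \cite{k15} and Assadi et al.~\cite{akly16} were the first to show this, the latter with a space lower bound of $n^{2-3\epsilon-o(1)}$ for $n^\epsilon$-approximation. Both proofs pass through a characterization of streaming algorithms as linear sketches \cite{lnw14,ahlw16}, so they concern only algorithms that handle multi-graphs and extremely long streams. Dark and Konrad \cite{dk20} removed these restrictions. They proved bounds of $\Omega(n^{2-3\epsilon})$ for \textsf{Maximum Matching} and $\Omega(n^{2-2\epsilon})$ for \textsf{Minimum Vertex Cover}. These are now known to be tight up to constant factors, for fixed $\epsilon < 1/2$ \cite{as22} and fixed $\epsilon < 1$ \cite{ns22}, respectively.

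\vspace{0.1cm}
\textbf{Our Results.}
We give a simpler proof of both lower bounds of \cite{dk20}. For every $\alpha \ge 1$, on bipartite graphs with $n$ vertices per side, we show that an $\alpha$-approximation with error probability $1/10$ needs at least
$$\frac{n^2}{3430\, \alpha^3} \mbox{ bits for \textsf{Maximum Matching}} \qquad \mbox{and} \qquad \frac{n^2}{8820\, \alpha^2} \mbox{ bits for \textsf{Minimum Vertex Cover}}$$
(Theorems~\ref{thm:matching} and~\ref{thm:vc}). The constants are not optimized. The error probability is that of \cite{dk20} for matching, and larger than their $1/400$ for vertex cover. A small change extends the matching bound to every constant success probability (Remark~\ref{rem:small}).

\vspace{0.1cm}
\textbf{The One-way Model of Communication.}
We work in the model of \cite{dk20}. Fix disjoint vertex sets $U$ and $V$ of size $n$. We call the elements of $U \times V$ {\em pairs} and identify a graph with its edge set. Alice receives a graph $G \subseteq U \times V$, and Bob receives deletions $D \subseteq G$. In an {\em $s$-bit protocol}, Alice sends one message from $\{0,1\}^s$, after which Bob outputs a solution for $G \setminus D$. All random coins are public. The protocol has {\em error} $\delta$ if, on every input, the output is a feasible solution within a factor $\alpha$ of the optimum with probability at least $1-\delta$. Nothing is assumed about the output otherwise. In particular, it may contain pairs that are not edges.

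A streaming algorithm with $s$ bits of memory gives an $s$-bit protocol: Alice inserts $G$ and sends the memory contents, and Bob deletes $D$. This stream has at most $2n^2$ updates, and each of its prefixes describes a simple graph.

\vspace{0.1cm}
\textbf{Our Techniques.}
The hard instances are due to Dark and Konrad. Alice's graph is random. Bob takes a window of its adjacency matrix that misses only $\Theta(n/\alpha)$ rows and columns, and deletes all edges in the window except those on a random diagonal. An $\alpha$-approximate matching must then contain $\Omega(n/\alpha)$ diagonal edges. After trimming the output to $\Theta(n/\alpha)$ edges, a marked diagonal entry is reported with probability $\Theta(1/\alpha)$, by symmetry. We take all of this from \cite{dk20}, along with the variant for vertex cover.

What we replace is the proof that such reports are expensive. Dark and Konrad start from the lower bound for \textsf{Augmented Index} \cite{mnsw98} and transfer it to a matrix problem, \textsf{Augmented Bi-Index}. They turn an instance of that problem into a random one with a mask and two permutations, and they decide the marked entry by a vote among $100\alpha$ runs. Concentration bounds control the matching size and the numbers of failed runs, right votes and wrong votes. The repetition is there for a reason. One run predicts the entry with advantage only $\Theta(1/\alpha)$, and the cost of \textsf{Index} is quadratic in the advantage, so a direct appeal to it gives only $\Omega(n^2/\alpha^4)$.

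We use the fact that Bob knows when he has a report. Think of him as a gambler who stakes half of his wealth on each report and otherwise passes. By an observation of Kelly \cite{k56}, $s$ bits of advice raise the expected logarithm of a gambler's wealth on fair bets by at most $s$. This gives a bound that is {\em linear} in the probability of a report, so one run is enough. The inequality is classical, and its proof takes three lines. To apply it, we reveal the whole diagonal except the marked entry. That entry is then uniform in a square block of side $\Theta(n/\alpha)$, of which Bob sees {\em no} entry. So there is no need for \textsf{Augmented Index} either.

\vspace{0.1cm}
\textbf{Further Related Work.}
Two later papers are closest to ours. Khanna et al.~\cite{kkd25} adapt the proof of \cite{dk20} to maximal matching with few deletions, by way of a generalization of \textsf{Augmented Index}. Assadi et al.~\cite{abkns25} use the instances of \cite{dk20} recursively to show that semi-streaming $\Order(1)$-approximation needs $\Omega(\log\log n)$ passes, using a direct sum theorem, message compression and round elimination. Their argument also rests on hiding the position of a special entry from Alice, and we claim no priority for the conditioning step above. Our contribution is that this step and the gambling inequality together already give the tight one-pass bounds. For insertion-only streams, Assadi et al.~\cite{ajx26} recently proved that the greedy factor of $2$ is optimal in semi-streaming space.

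\vspace{0.1cm}
\textbf{Outline.}
Section~\ref{sec:hidden} defines a guessing game and proves the one inequality that we need. We apply it to \textsf{Maximum Matching} in Section~\ref{sec:matching} and to \textsf{Minimum Vertex Cover} in Section~\ref{sec:vc}.

\section{Hidden Edge} \label{sec:hidden}

\begin{problem}[\textsf{Hidden Edge}]
Let $1 \le t \le n$ and $k = n-t+1$. Choose a uniformly random graph $G \subseteq U \times V$. Independently of $G$, choose a uniformly random set $P$ of $k$ vertex-disjoint pairs (the {\em diagonal}) and a uniformly random $e \in P$. The {\em window} $W$ consists of the $k^2$ pairs whose two endpoints are both vertices of $P$.

Alice receives $G$. Bob receives $P$, $e$ and $G \cap (W \setminus \{e\})$. After one message from Alice, Bob claims that $e \in G$, claims that $e \notin G$, or passes.
\end{problem}

Let $\pright$ and $\pwrong$ be the probabilities, over the input and the coins, that Bob makes a true claim and a false claim, respectively.

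\begin{theorem} \label{thm:hidden}
Every $s$-bit protocol for \textsf{Hidden Edge} satisfies $s \ge t^2 \left( \frac{1}{2}\, \pright - \pwrong \right)$.
\end{theorem}
\begin{proof}
Let $Q = P \setminus \{e\}$, and let $B$ be the set of pairs that share no vertex with $Q$ (Figure~\ref{fig:block}). Since $Q$ misses $t$ vertices on each side, $|B| = t^2$. All outcomes $(P,e)$ are equally likely, so given $Q$, the pair $e$ is uniform in $B$.

Condition on the coins, on $Q$, and on $G \setminus B$. The inequality is linear in $\pright$ and $\pwrong$, so it suffices to prove it under this conditioning. What remains random is a uniform subset $G \cap B$ of $B$, which determines Alice's message $m^*$, and an independent uniform $e \in B$.

Because $W \cap B = \{e\}$, Bob's input is now a function of $e$ alone. Hence each string $m \in \{0,1\}^s$, taken as the message, determines a fixed list of Bob's answers, one for each pair in $B$. Let $r_m$ and $w_m$ be the numbers of true and false claims in this list, which are functions of $G \cap B$, and put
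$$Y_m = (3/2)^{r_m} \, (1/2)^{w_m} \ .$$
For fixed $m$, the claims concern distinct pairs, so they contribute independent factors, each equal to $3/2$ or $1/2$ with equal probability. Thus $\Exp[Y_m] = 1$, and $\Exp[Y_{m^*}] \le \sum_m \Exp[Y_m] = 2^s$. Since $\log_2(3/2) \ge 1/2$ and the logarithm is concave,
$$\Exp\left[ \tfrac{1}{2}\, r_{m^*} - w_{m^*} \right] \le \Exp[\log_2 Y_{m^*}] \le \log_2 \Exp[Y_{m^*}] \le s \ .$$
Finally, $e$ is uniform in $B$ and independent of $G \cap B$, so $\Exp[r_{m^*}] = t^2 \pright$ and $\Exp[w_{m^*}] = t^2 \pwrong$. \qed
\end{proof}

\begin{figure}[h]
\centering
\begin{tikzpicture}[x=4.5mm,y=-4.5mm]
  \fill[blue!12] (0,0) rectangle (7,7);
  \fill[green!20] (6,6) rectangle (9,9);
  \foreach \i in {0,...,5} { \fill[blue!40] (\i,\i) rectangle (\i+1,\i+1); }
  \fill[red!35] (6,6) rectangle (7,7);
  \draw (0,0) rectangle (9,9);
  \draw[thick] (0,0) rectangle (7,7);
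  \draw[very thick,dashed] (6,6) rectangle (9,9);
  \node at (5,1.5) {$W$};
  \node at (2.5,2.5) {\small $Q$};
  \node at (6.5,6.5) {$e$};
  \node at (8,8) {$B$};
\end{tikzpicture}
\caption{The pairs $U \times V$ for $n=9$ and $t=3$, with rows and columns reordered so that $P = Q \cup \{e\}$ lies on the main diagonal. The window $W$ meets the block $B$ only in $e$.}
\label{fig:block}
\end{figure}

\section{Maximum Matching} \label{sec:matching}
Let $\mathbf{A}$ be an $s$-bit protocol for $\alpha$-approximate \textsf{Maximum Matching} with error $1/10$. We use it to play \textsf{Hidden Edge} with $t = \lceil n/(7\alpha) \rceil$. Then $n > 7\alpha(t-1)$, and so $k > 6\alpha(t-1)$.

\subsection{Reduction}
The players run $\mathbf{A}$ once, on the graph $G$ with deletions $D = G \cap (W \setminus P)$. Bob knows $D$ because $e \in P$. Let $M$ be the output. If $|M \cap P| \ge t$, let $S$ consist of the first $t$ pairs of $M \cap P$ in a fixed order of $U \times V$. Otherwise, let $S = \varnothing$. Bob claims that $e \in G$ if $e \in S$, and he passes otherwise.

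\subsection{Analysis}

\begin{lemma} \label{lem:matching}
With probability at least $2/5$, we have $|S| = t$ and $S \subseteq G$.
\end{lemma}
\begin{proof}
The numbers $|P \cap G|$ and $|P \setminus G|$ have the same distribution and sum to $k$, so $|P \cap G| \ge k/2$ with probability at least $1/2$. With probability at least $1/2 - 1/10$, this happens and $\mathbf{A}$ is correct. In that case $M \subseteq G \setminus D$, and since the matching $P \cap G$ is not deleted,
$$|M| \ge \frac{k}{2\alpha} > 3(t-1) \ .$$
Every edge of $M \setminus P$ lies outside $W$, so it uses one of the $2(t-1)$ vertices missed by $P$. As $M$ is a matching, there are at most $2(t-1)$ such edges. Hence $|M \cap P| > t-1$. \qed
\end{proof}

\begin{theorem} \label{thm:matching}
For all $n$ and $\alpha \ge 1$, every $s$-bit protocol for $\alpha$-approximate \textsf{Maximum Matching} with error $1/10$ has $s \ge n^2/(3430\, \alpha^3)$.
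\end{theorem}
\begin{proof}
The set $S$ is determined by $G$, $P$ and the coins. Given these, $e$ is uniform in $P$. Therefore
$$\pright = \frac{\Exp\, |S \cap G|}{k} \ge \frac{2t}{5k} \qquad \mbox{and} \qquad \pwrong = \frac{\Exp\, |S \setminus G|}{k} \le \frac{t}{10k} \ .$$
The first inequality is Lemma~\ref{lem:matching}. The second holds because $|S| \le t$ always, and $S \subseteq G$ unless $\mathbf{A}$ errs. By Theorem~\ref{thm:hidden},
$$s \ge t^2 \left( \frac{t}{5k} - \frac{t}{10k} \right) = \frac{t^3}{10k} \ge \frac{n^2}{3430\, \alpha^3} \ ,$$
where we used $t \ge n/(7\alpha)$ and $k \le n$. \qed
\end{proof}

Take $\alpha = n^\epsilon$ and $\lfloor n/2 \rfloor$ vertices per side, adding an isolated vertex if $n$ is odd. This gives the main theorem of \cite{dk20}.

\begin{corollary}
A one-pass insertion-deletion streaming algorithm that finds an $n^\epsilon$-approximate maximum matching in $n$-vertex graphs with probability at least $9/10$ uses $\Omega(n^{2-3\epsilon})$ bits of space. This holds even for simple bipartite graphs and streams of length $\Order(n^2)$, whatever the algorithm outputs when it errs.
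\end{corollary}

\begin{remark} \label{rem:small}
Suppose that $\mathbf{A}$ is only guaranteed to be correct with probability $p$ on each input. Then Lemma~\ref{lem:matching} holds with $p/2$ in place of $2/5$. Let Bob make his claim only if $e \in S$ and $S \setminus \{e\} \subseteq G$, which he can check from his input. Then $\pright \ge pt/(2k)$. A false claim now requires $S \setminus G = \{e\}$, so $\pwrong \le 1/k$. Theorem~\ref{thm:hidden} gives $s \ge \frac{t^2}{k}(\frac{pt}{4} - 1)$, which is $\Omega(p n^2/\alpha^3)$ for all $p \ge 56\alpha/n$.
\end{remark}

\section{Minimum Vertex Cover} \label{sec:vc}
Now let $\mathbf{A}$ be an $s$-bit protocol for $\alpha$-approximate \textsf{Minimum Vertex Cover} with error $1/10$. We play \textsf{Hidden Edge} with $t = \lceil n/(21\alpha) \rceil$, so that $k > 20\alpha(t-1)$.

\subsection{Reduction}
The players run $\mathbf{A}$ once, on the graph $G$ with deletions $D = G \cap (W \setminus \{e\})$. Let $C$ be the output. Bob claims that $e \notin G$ if $C$ contains no endpoint of $e$, and he passes otherwise.

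\subsection{Analysis}

\begin{lemma} \label{lem:vc}
We have $\pright \ge 3/10$.
\end{lemma}
\begin{proof}
Let $C_0$ be the output that $\mathbf{A}$ would give, with the same coins, on $G$ with deletions $G \cap W$. The $2(t-1)$ vertices missed by $P$ cover $G \setminus W$. So with probability at least $9/10$ we have $|C_0| \le 2\alpha(t-1) < k/10$, and then $C_0$ covers fewer than $k/10$ of the vertex-disjoint pairs in $P$. The set $C_0$ is determined by $G$, $P$ and the coins, and given these, $e$ is uniform in $P$. Hence $C_0$ covers $e$ with probability at most $1/10 + 1/10$.

It follows that, with probability at least $1/2 - 1/5$, the pair $e$ is neither in $G$ nor covered by $C_0$. In that case $D = G \cap W$, so $C = C_0$ and Bob makes a true claim. \qed
\end{proof}

\begin{theorem} \label{thm:vc}
For all $n$ and $\alpha \ge 1$, every $s$-bit protocol for $\alpha$-approximate \textsf{Minimum Vertex Cover} with error $1/10$ has $s \ge n^2/(8820\, \alpha^2)$.
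\end{theorem}
\begin{proof}
If Bob makes a false claim, then $e$ is an edge of $G \setminus D$ that $C$ does not cover, so $\mathbf{A}$ has erred. Thus $\pwrong \le 1/10$. By Lemma~\ref{lem:vc} and Theorem~\ref{thm:hidden}, $s \ge t^2 (\frac{3}{20} - \frac{1}{10}) = t^2/20 \ge n^2/(8820\, \alpha^2)$. \qed
\end{proof}

The same choice of parameters as in Section~\ref{sec:matching} gives the second lower bound of \cite{dk20}.

\begin{corollary}
A one-pass insertion-deletion streaming algorithm that finds an $n^\epsilon$-approximate minimum vertex cover in $n$-vertex graphs with probability at least $9/10$ uses $\Omega(n^{2-2\epsilon})$ bits of space, even for simple bipartite graphs and streams of length $\Order(n^2)$.
\end{corollary}

\end{document}
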